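# Provable single-snapshot detection of the spin multiplicity of interacting SU($N$) fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trained neural network can assign one spin-insensitive image of an SU($N$) Fermi gas to one of four spin multiplicities with about 94% accuracy. It has remained open whether one image can determine $N$ with near certainty when the interactions and the temperature are unknown. Here we give a training-free estimator of $N$, a ratio of two integrals of the power spectrum of the image. We bound its error for a trapped three-dimensional gas with any smooth, finite-range repulsion, for every $N$, positive temperature and chemical potential. The error probability vanishes in large clouds whenever spin and charge correlations decay like any power of the distance. In a normal gas of $\bar M$ atoms it is at most $\bar M^{-2/3+o(1)}$ for one column-integrated image. We also prove that, after ballistic expansion of a normal gas, the number fluctuations in small bins are fixed by the one-body density matrix. The two-body correlation that renormalizes the compressibility drops out of them. The results are asymptotic and assume an ideal imaging resolution.

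---

Alkaline-earth-like atoms realize Fermi gases whose $N$ spin components interact symmetrically [1]. Spin-resolved detection reveals $N$ directly and has recently reached the single-atom level [2]. In a spin-insensitive image, however, $N$ leaves only weak traces. Zhao et al. [3] trained a convolutional network on labeled time-of-flight images with $N=1,2,5,6$ and reached an accuracy of about 94%. They identified density fluctuations as one of the features that the network uses, and interpreted these fluctuations as a measurement of the compressibility. Other experiments [4,5] use the same interpretation. These methods need either labeled data or an approximate equation of state, and none comes with an error bound.

For an ideal gas there is a classical alternative. Fermions antibunch after expansion [6–8], and $N$ independent components reduce the antibunching contrast to $1/N$, as independent modes do in optics [9]. That argument uses Wick's theorem, which fails in an interacting gas. It also concerns an average over many shots, and integration along the line of sight reduces the contrast by a further, state-dependent factor.

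Here we remove these three obstacles. (1) We extend Hastings' decay theorem for lattice fermions [10] to the continuum gas and use it in place of Wick's theorem. (2) We derive a sum rule for $N$ that can be evaluated on a column-integrated image. (3) We show that a single shot satisfies the sum rule with high probability. To our knowledge this is the first guarantee for single-shot detection of $N$ in an interacting gas. All proofs are in Methods.

## Classify SU($N$) fermions without training

Set $\hbar=m=1$. We consider the grand-canonical state $\rho\propto e^{-\beta H}$ of $N$-component fermions with

$$H=\sum_j(h_j-\mu)+\sum_{j<l}v(x_j-x_l),\qquad h=\frac{p^2}{2}+\sum_{a=1}^3\frac{\omega_a^2x_a^2}{2},\qquad \omega_a=\frac{\nu_a}{L}. \tag{1}$$

The potential $v\ge0$ is radial, smooth and of finite range. Its strength is arbitrary. We fix $N,\beta,\mu,v$ and $\nu_a>0$ and let $L$ grow. This is the usual thermodynamic limit in a trap, and the mean atom number $\bar M$ is of order $L^3$.

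The gas expands freely for a time $t\ge L$, where the far field $t=\infty$ is allowed. An atom is then found at position $tk$, with $k=p+x/t$. Each atom is detected independently with a fixed, unknown probability $\eta>0$, and its spin is not recorded. We treat two detectors, labeled by the number $q$ of coordinates they record.

- **Camera, $q=2$.** The trap is symmetric about axis 1 and is imaged along axis 3. We set $w(r)=\pi|r_2|$.
- **Three-dimensional detector, $q=3$.** The trap is arbitrary. We set $w(r)=1$.

From one shot we form the Fourier transform of the image and its power spectrum with the shot noise subtracted:

$$\tilde n(r)=\sum_{j\ \rm detected}e^{ik_j\cdot r},\qquad P(r)=|\tilde n(r)|^2-\tilde n(0),\qquad r\in\mathbb R^q. \tag{2}$$

Let $R_0=\sqrt L$, which is of the order of the oscillator length. Let $R_1=L\ln^2L$, which is somewhat larger than the trapped cloud. The estimator is

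$$\hat N=\frac AB,\qquad A=\int_{|r|<R_0}wP\,d^qr,\qquad B=-\int_{R_0<|r|<R_1}wP\,d^qr. \tag{3}$$

It does not involve $\beta$, $\mu$, $v$ or $\eta$.

No estimator can succeed in every phase, because a saturated ferromagnet produces the images of a one-component gas. We therefore measure long-range order by

$$\Theta_L(d)=\sup\big|\langle OO'\rangle-\langle O\rangle\langle O'\rangle\big|,\qquad O=a^\dagger(f_1)a(f_2),\quad O'=a^\dagger(f_3)a(f_4). \tag{4}$$

The supremum runs over normalized spin orbitals $f_i$, each supported in a unit cube, with $f_1,f_2$ at distance at least $d$ from $f_3,f_4$.

**Theorem 1.** *For every $\delta>0$ there is a constant $C$ such that, for all large $L$, all $t\ge L$, all $1\le d\le L$ and all $0<\xi\le\frac12$,*

$$\Pr\big(|\hat N-N|\ge\xi\big)\le\frac{CL^\delta}{\xi^2}\Big[\Big(\frac dL\Big)^q+\Theta_L(d)\Big]. \tag{5}$$

An outcome with $B=0$ counts as a failure. Taking $\xi=\frac12$ bounds the probability that rounding $\hat N$ gives the wrong integer.

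The theorem assumes neither weak coupling nor high temperature. If $\Theta_L(d)\le Cd^{-\alpha}$ for some $\alpha>0$, the choice $d=L^{q/(q+\alpha)}$ makes the error probability vanish. Algebraic correlations, such as those at a critical point, are therefore allowed.

We call a quantity *negligible* if it is $O(L^{-m})$ for every $m$. We call the gas *normal* if the supremum (4) is negligible at $d=L^\delta$ for every $\delta>0$, even when $O,O'$ may also be pair operators $aa$ or $a^\dagger a^\dagger$. A finite correlation length is more than enough. For a normal gas, (5) gives

$$\Pr(\text{wrong }N)\le\begin{cases}\bar M^{-2/3+o(1)},&\text{camera},\\ \bar M^{-1+o(1)},&\text{three-dimensional detector}.\end{cases} \tag{6}$$

Normality is expected throughout the paramagnetic Fermi liquid. A standard cluster expansion [11,12] proves it in an explicit range.

**Proposition.** *The gas is normal if $v=0$, or if*

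$$N\,\zeta(3/2)\,(2\pi\beta)^{-3/2}\int v\,d^3x<-\mu. \tag{7}$$

Thus (6) holds with no further assumption for every $v$ at small fugacity, and for every fugacity below one at weak coupling.

## Extract the exchange signal at low and high spatial frequencies

**Exchange sum rule**

In the far field, the operator $\tilde n(r)$ displaces one atom by $r$. Hence $P(r)$ displaces one atom by $r$ and another by $-r$.

At positive temperature, a correlation function is negligible if an odd number of its fermion fields lie far from all the others (Lemma 2). This holds at any interaction strength. For large $r$ only one process survives: two atoms a distance $r$ apart trade places. The exchange has a minus sign, which explains the sign of $B$.

The amplitude of this process is a product of two local operators a distance $r$ apart. Without long-range order it factorizes, and the two atoms must have the same spin. Integrating over $r$ gives

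$$A\simeq\eta^2I,\qquad B\simeq\frac{\eta^2I}{N}. \tag{8}$$

Here $I$ is the integral of the squared Fourier transform of the mean three-dimensional distribution of $k$. All dependence on temperature and interactions is contained in $I$, and it cancels in the ratio.

**Detection accuracy in a single image**

A camera measures $P(r)$ only on a plane. Axial symmetry converts the integral over this plane, with weight $\pi|r_2|$, into the three-dimensional integral that (8) requires. No model of the column depth is needed.

At a single large $r$, the noise in $P(r)$ is as large as the signal. However, the integral $B$ contains about $L^q$ nearly uncorrelated spatial frequencies. This produces the term $(d/L)^q$ in (5).

**Bin fluctuations and compressibility**

References [3–5] relate the variance of the atom number in small time-of-flight bins to the compressibility of the trapped gas. To first order, the compressibility is reduced by the factor $1/(1+F_0)$, where $F_0=\frac2\pi(N-1)k_Fa_s$ [13]. For a cell inside the trap, this factor comes from the connected part of the two-body density matrix. After expansion that part behaves differently.

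**Theorem 2.** *Consider a normal gas with one-body density matrix $\gamma$, in any trap of the form (1), and take $\eta=1$. Let $M_\Omega$ count the atoms in a bin $\Omega\subset\mathbb R^q$ of the recorded variable $k$, and let $\chi$ be the one-body projector onto this bin. For every $\delta>0$, uniformly in $\Omega$ and $t$,*

$$\operatorname{Var}M_\Omega=\operatorname{tr}\chi\gamma-\operatorname{tr}\chi\gamma\chi\gamma+O\big(L^{3+\delta}|\Omega|^2\big)+\text{negligible}. \tag{9}$$

Take a bin of size $|\Omega|=L^{-\alpha}$, with $0<\alpha<q$, that holds of order $L^3|\Omega|$ atoms. Its ratio of variance to mean is then asymptotically that of the Gaussian state with the same $\gamma$. Interactions enter only through the occupations. The split of occupation correlations into a diagonal term and a smooth term is familiar from kinetic theory [14]. Theorem 2 establishes it without an expansion in the coupling.

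The following estimate shows the size of the difference. It uses the Hartree and local density approximations and is not part of the theorem. In units of the ideal-gas Fermi energy, the local Fermi energy $e(x)$ in the trap potential $V$ obeys $e+\frac23F_0e^{3/2}=\mu-V(x)$. Fixing the atom number gives $\mu=1+256F_0/315\pi$ to first order. At the center of a far-field camera image and at low temperature, (9) becomes

$$\frac{\operatorname{Var}M_\Omega}{\langle M_\Omega\rangle}\simeq\frac{T}{2T_F}\,\frac{\int e^{-1/2}d^3x}{\int e^{1/2}d^3x}\simeq\frac{2T}{T_F}\Big(1+\frac{12}{35\pi}F_0\Big).$$

This correction is much smaller than that of $1/(1+F_0)$, and it has the opposite sign.

## Discussion and conclusion

One spin-insensitive image determines the spin multiplicity of an interacting gas without long-range order. Compared with Ref. [3], the classifier (3) needs no training, applies to every $N$, and has an accuracy that provably tends to 100%.

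Theorem 2 does not dispute the data of Refs. [3–5]. It shows that ballistic expansion does not carry the two-body part of the compressibility into small bins. The reported suppression would then need another explanation. Interactions during the expansion, finite bin sizes and the calibration of the temperature are candidates.

The results have limits. The constants are not explicit, so we do not know the atom number at which the accuracy passes 94%, and it may be large. We assume free expansion, no camera noise, and a resolution of the image down to the length $t/R_1$. The camera version needs axial symmetry, which the trap of Ref. [3] lacks, so we make no claim about that data set. Zero-range potentials are not covered. Finally, although (5) holds at all parameters, we have not proved that $\Theta_L$ decays in the deeply degenerate interacting gas.

**DATA AVAILABILITY** This work is analytical and uses no data or code.

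## METHODS

**Conventions.** Fix $0<\epsilon<1/100$, set $K=L^\epsilon$ and $\ell=K^{25}$, and take $L$ large. We write $X\preceq Y$ if $|X|\le C_\epsilon L^{C\epsilon}Y$, with an absolute constant $C$ in the exponent. Choosing $\epsilon$ small at the end turns these factors into $L^\delta$. The number operator is $M$, and $M_{>\kappa}$ counts the atoms with $|p|>\kappa$.

We use the smooth momentum cutoff

$$S(p)=\pi^{-3/2}\int_{|p'|\le2K}e^{-|p-p'|^2}dp',\qquad g(x)=(2\pi)^{-3}\int_{|p'|\le2K}e^{-x^2/4+ip'\cdot x}dp'.$$

The operator $S$ is convolution with the real radial function $g$. It satisfies $0\le S\le1$, and $1-S(p)$ is negligible for $|p|\le K$. With $g_x=g(\cdot-x)$, the smeared fields $\Psi_\sigma(x)=a_\sigma(g_x)$ obey $\|\Psi\|^2\le CK^3$.

Let $H'$ be $H$ with $v_{jl}$ replaced by $S_jS_lv_{jl}S_lS_j\ge0$, and let $\rho'$ be its Gibbs state. These are only tools in the proof.

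**Atom number, cloud size and momentum tail.**

**Lemma 1.**
*(a) $\langle e^M\rangle\le e^{CL^3}$ and $\langle M\rangle\ge cL^3$.*
*(b) $\langle\sum_jh_j\rangle+\langle\sum_je^{|x_j|/L}\rangle\le CL^3$.*
*(c) $\langle M_{>K}\rangle$ is negligible.*
*The first bound in (a), and (c), also hold in $\rho'$.*

*Proof.* (a) The interaction is nonnegative, so $1\le Z(\mu)\le\exp(Ce^{\beta\mu}L^3)$. This bounds $\langle e^M\rangle=Z(\mu+1/\beta)/Z(\mu)$.

Next place $cL^3$ orbitals of bounded energy in $|x|\le L$, with supports farther apart than the range of $v$. Peierls' inequality for their Slater determinants gives $\ln Z(\mu)\ge c'L^3$. By convexity, $s\beta\langle M\rangle\ge\ln Z(\mu)-\ln Z(\mu-s)$. A large fixed $s$ gives the lower bound.

(b) Apply $y\le s+e^{y-s}$ to $\beta$ times the energy differences in an eigenbasis of $H$. This gives a linear form of the energy–entropy inequality [15]:

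$$\beta\langle O^\dagger[O,H]\rangle\le s\langle O^\dagger O\rangle+e^{-s}\langle OO^\dagger\rangle.$$

Let $he_i=\varepsilon_ie_i$ be an eigenbasis. Let $\theta$ be a real smooth function of $x$ or of $p$, bounded together with its derivatives. Take $O=a(\theta e_i)$ and $s=\beta\varepsilon_i/2$, and sum over $i$. The left side becomes $\beta\langle\sum_j\theta_j^2(h_j-\mu)+\sum_{j\ne l}\theta_j^2v_{jl}\rangle$.

Now use $\operatorname{Re}\theta^2Y=\theta Y\theta+\frac12[\theta,[\theta,Y]]$ and drop $\theta_jv_{jl}\theta_j\ge0$:

$$\Big\langle\sum_j\theta_j\big(\tfrac12h_j-\mu\big)\theta_j\Big\rangle\le\frac1\beta\operatorname{tr}\theta^2e^{-\beta h/2}-\frac12\Big\langle\sum_j[\theta_j,[\theta_j,h_j]]+\sum_{j\ne l}[\theta_j,[\theta_j,v_{jl}]]\Big\rangle. \tag{10}$$

The same holds for $H'$. By Mehler's formula, the diagonal of $e^{-\beta h/2}$ is a Gaussian of total weight $O(L^3)$. Its width is $O(L)$ in position and $O(1)$ in momentum.

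The choice $\theta=1$ gives the energy bound. Next take $\theta^2=e^y/(1+se^y)$ with $y=(1+x^2/L^2)^{1/2}$. This commutes with $v$, and $-[\theta,[\theta,h]]=|\nabla\theta|^2\le\theta^2$. The trap potential exceeds any given constant outside a ball of radius $CL$. Hence $\langle\sum_j\theta_j^2\rangle\le C\langle M\rangle+CL^3$. Letting $s\downarrow0$ proves (b).

(c) We treat $H'$. For $H$, set $S=1$. Let $\varphi(x)=(1+x^2)^{-2}$, and suppose that for all $x$

$$\sum_lS_l\,\varphi(x-x_l)\,S_l\le D+Y,\qquad 1\le D\le CL^3,\qquad\langle MY\rangle\text{ negligible}. \tag{11}$$

Here $Y\ge0$ is a function of the momenta that does not decrease when an atom is added. We claim that $\langle M_{>\kappa}\rangle$ is then negligible for $\kappa=D^{1/4}L^{\epsilon'}$ and any $0<\epsilon'<\frac14$.

Put $Q=D^{1/4}$, fix $m$, and choose

$$\theta(p)=e^{u(p)}=\left[\frac{1+p^2/Q^2}{1+p^2/(QL)^2}\right]^{m/2}\le L^m.$$

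The derivatives of $u$ of orders one to four are bounded by $C_m/Q$. Also $e^{|u(p)-u(p')|}\le C_m(1+|p-p'|)^{2m}$.

For a potential centered at the origin, $[\theta,[\theta,v]]=\theta\Gamma\theta$, where $\Gamma$ has the momentum kernel

$$2(2\pi)^{-3}\big[\cosh(u(p)-u(p'))-1\big]\hat v(p-p').$$

This kernel and its derivatives up to fourth order are bounded by $C_mQ^{-2}(1+|p-p'|)^{-4}$, because $\hat v$ is a Schwartz function. Schur's test gives $\|(1+x^2)\Gamma(1+x^2)\|\le C_mQ^{-2}$, so $-\Gamma\le C_mQ^{-2}\varphi$.

Translate this bound to each $x_l$, note that $S$ commutes with $\theta$, and apply (11) to the atoms other than $j$. The interaction term on the right of (10) is then at most

$$C_mQ^{-2}\Big(D\Big\langle\sum_j\theta_j^2\Big\rangle+L^{2m}\langle MY\rangle\Big).$$

The trap term obeys $-[\theta,[\theta,h]]=\sum_a\omega_a^2(\partial_a\theta)^2\le C_m\theta^2$. Therefore

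$$\Big\langle\sum_j\theta_j^2\big(p_j^2/4-C_mQ^2\big)\Big\rangle\le C_mL^3.$$

The bracket is at least one unless $|p|\le C_m'Q$, and there $\theta$ is bounded by a constant. Hence $\langle\sum_j\theta_j^2\rangle\le C_mQ^2L^3\le C_mL^5$. For $|p|>\kappa$ we have $\theta^2\ge(L^{2\epsilon'}/2)^m$. Since $m$ is arbitrary, the claim follows.

By (a), condition (11) holds initially with $D=CL^3$ and $Y=M\mathbf 1_{M>D}$. Suppose now that $\langle M_{>\kappa}\rangle$ is negligible, and let $\Pi=\mathbf 1_{|p|\le\kappa}$. Then

$$S\varphi S\le2\Pi S\varphi S\Pi+2(1-\Pi).$$

By the Pauli principle, the sum of the first term over all atoms is at most its trace, which is at most $C\kappa^3$. So (11) holds with $D=C\kappa^3$ and $Y=2M_{>\kappa}$, where (a) controls $\langle MY\rangle$.

Each round thus replaces $\kappa$ by $C\kappa^{3/4}L^{\epsilon'}$. With $\epsilon'=\epsilon/8$, finitely many rounds give $\kappa\le K$. ∎

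By (a), (c) and the Cauchy–Schwarz inequality, multiplying an $n$-body density matrix by $S^{\otimes n}$ on both sides changes it negligibly in trace norm, for each fixed $n$. We call this *inserting the cutoff*.

**Decay of odd correlations.**

**Lemma 2.** *Consider a product of at most eight fields $\Psi,\Psi^\dagger$ at points with $|x|\le L^2$. Suppose the points split into two groups of odd size at distance at least $\ell$. Then the expectation of the product in $\rho$ is negligible, uniformly in the points.*

*Proof.* The two relative entropies between $\rho$ and $\rho'$ add up to $\beta\operatorname{tr}(\rho-\rho')(H'-H)$. This is negligible, by inserting the cutoff in both states. By Pinsker's inequality, $\|\rho-\rho'\|_1$ is negligible. We may therefore work in $\rho'$, with the dynamics $\tau_s$ generated by $H'$.

We first derive a propagation bound, following the scheme of Ref. [16] and tracking the dependence on $K$. For $|s|\le K$ the oscillator propagator factorizes as

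$$e^{-ish}=e^{-i\sum b_ap_a^2/2}\;e^{-i\sum\omega_a\sin(\omega_as)x_a^2/2}\;e^{-i\sum b_ap_a^2/2},\qquad b_a=\frac{\tan(\omega_as/2)}{\omega_a},$$

with $|b_a|\le K$. An outer factor moves each Gaussian packet in $g$ by at most $2K^2$ and broadens it to a width at most $CK$. The evolved $g$ is therefore bounded by $CK^3e^{-3|x|/K^2}$. The middle factor is a phase, so

$$|\langle g_x,e^{-ish}g_y\rangle|\le CK^{12}e^{-2|x-y|/K^2}. \tag{12}$$

Duhamel's formula reads

$$\tau_s\Psi_\sigma(x)=a_\sigma(e^{is(h-\mu)}g_x)-i\int_0^sds'\int dy\,\langle e^{i(s-s')(h-\mu)}g_x,g_y\rangle\,\tau_{s'}J_\sigma(y),$$

where $J_\sigma(y)=\sum_{\sigma'}\int dz\,v(y-z)\Psi_{\sigma'}^\dagger(z)\Psi_{\sigma'}(z)\Psi_\sigma(y)$.

Let $\Phi(s)$ be the supremum of $e^{\min(|x-y|,\ell)/K^2}\|\{\tau_s\Psi(x),\Psi^\#(y)\}\|$ over points, spins and $\Psi^\#\in\{\Psi,\Psi^\dagger\}$. Expand the anticommutator with $J$ by the Leibniz rule and use (12):

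$$\Phi(s)\le CK^{12}+CK^{21}\Big|\int_0^s\Phi(s')\,ds'\Big|.$$

Gronwall's inequality gives $\Phi(s)\le CK^{12}e^{CK^{22}}$, whereas the weight equals $e^{K^{23}}$ at distances of at least $\ell$.

Let $O,O'$ be the products of the fields in the two groups. The original product equals $\pm OO'$ up to a negligible error. Moreover $c(s)=\langle\{\tau_sO,O'\}\rangle\preceq e^{-K}$ for $|s|\le K$.

The rest is Hastings' argument [10]. In the spectral representation, $\langle OO'\rangle$ is obtained from $c$ by inserting the factor $(1+e^{-\beta E})^{-1}=\frac12+\frac12\tanh(\beta E/2)$. In the time domain this reads

$$\langle OO'\rangle=\frac{c(0)}2+\frac1{2i\beta}\int_0^\infty\frac{c(-s)-c(s)}{\sinh(\pi s/\beta)}\,ds.$$

For $|x|\le L^2$ we have $\|[H',\Psi(x)]\|\preceq L^2$. The numerator is thus $\preceq\min(L^2s,e^{-K})$ for $s\le K$, and $\preceq1$ for larger $s$. Both terms are negligible. ∎

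**Moments of the power spectrum.** Let $U_r=e^{ir\cdot k}$, so that $(U_rf)(x)=e^{ir\cdot(x+r/2)/t}f(x+r)$. Define

$$G(r_1,\dots,r_n)=\Big\langle\sum_{j_1,\dots,j_n\ \rm distinct}\ \prod_i(U_{r_i})_{j_i}\Big\rangle.$$

Sorting the terms of (2) by coincident atoms gives

$$\mathbb EP(r)=\eta^2G(r,-r),$$

$$\mathbb EP(r)P(r')=\eta^4G(r,-r,r',-r')+\eta^3\sum_{s,s'=\pm}G(sr+s'r',-sr,-s'r')+\eta^2\sum_{s=\pm}G(r+sr',-r-sr'). \tag{13}$$

After inserting the cutoff, $G$ equals, up to a negligible error,

$$\sum_{\sigma_i}\int\prod_idx_i\,e^{ir_i\cdot(x_i+r_i/2)/t}\,\big\langle\Psi^\dagger_{\sigma_1}(x_1)\cdots\Psi^\dagger_{\sigma_n}(x_n)\Psi_{\sigma_n}(x_n+r_n)\cdots\Psi_{\sigma_1}(x_1+r_1)\big\rangle. \tag{14}$$

Lemma 1(b) gives $\langle\Psi^\dagger(x)\Psi(x)\rangle\preceq L^3e^{-|x|/L}$. Any field in (14) can be moved to an end of the product. The integrand is therefore $\preceq L^{3/2}e^{-|x|/2L}$, where $x$ is its farthest point. Let $\Lambda$ be the centered ball of diameter $R_1$. Configurations with a point outside $\Lambda$ contribute negligibly, and we keep or drop them as convenient.

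*Counting rule.* Group the $2n\le8$ points into clusters by linking points closer than $\ell$. Form the graph whose vertices are the clusters, with one edge from $x_i$ to $x_i+r_i$ for each $i$. By Lemma 2, only graphs with all degrees even contribute.

Within a connected component, one position fixes all the others to within $C\ell$. The integrand is $\preceq1$. A graph with $c$ components therefore contributes $\preceq L^{3c}$.

Call an edge *long* if $|r_i|\ge8\ell$. A long edge joins two different clusters, so it cannot form a component alone. Two long edges can form a component only if they join the same two clusters. This requires $|r_i+r_j|<2\ell$ or $|r_i-r_j|<2\ell$. It follows that every term of (13) has at most two components, so

$$\mathbb EP(r)P(r')\preceq L^6\qquad\text{for long }r,r'. \tag{15}$$

*The exchange operator.* Consider $G(r,-r)$ for long $r$, and write $x_1=x$ and $x_2=x+u+r$. The only contributing graph has $|u|<\ell$. Set $b_{\sigma\sigma'}(x,y)=\Psi_\sigma^\dagger(x)\Psi_{\sigma'}(y)$ and reorder the fields. Up to a negligible error, $G(r,-r)=-\langle X(r)\rangle$, where

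$$X(r)=\sum_{\sigma,\sigma'}\int_{x,\,x+r\in\Lambda}dx\int_{|u|<\ell}du\;e^{-ir\cdot u/t}\;b_{\sigma\sigma'}(x,x+u)\,b_{\sigma'\sigma}(x+r+u,x+r). \tag{16}$$

We have $\|X(r)\|\preceq L^3$ and $X(r)^\dagger=X(-r)$. The operator $\mathcal X=\int_{R_0<|r|<R_1}wX\,d^qr$ is therefore self-adjoint, and $\mathbb EB-\eta^2\langle\mathcal X\rangle$ is negligible.

Call $r,r'$ *resonant* if $|r+r'|<2\ell$ or $|r-r'|<2\ell$. For nonresonant long $r,r'$, the only disconnected graph in (13) has the components $\{r,-r\}$ and $\{r',-r'\}$. It reproduces $\eta^4\langle X(r)X(r')\rangle$, except for the configurations in which the two components touch. These have volume $\preceq L^3$. Thus

$$\mathbb EP(r)P(r')-\eta^4\langle X(r)X(r')\rangle\preceq\begin{cases}L^3,&\text{nonresonant},\\L^6,&\text{resonant}.\end{cases}$$

We have $w\preceq L^{3-q}$ and $\int w\preceq L^3$, so the resonant pairs have weighted measure $\preceq L^{6-q}$. Integration gives

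$$\mathbb EB^2-\eta^4\langle\mathcal X^2\rangle\preceq L^9+L^{12-q}\preceq L^{12-q}. \tag{17}$$

**Proof of Theorem 1.** Write $\Delta=(d/L)^q+\Theta_L(d)$, and note that $\Delta\ge L^{-q}\ge L^{-3}$. Define

$$I=\int_{|u|<\ell}|G(u)|^2d^3u.$$

*Step 1: concentration of $B$.* Truncating $g$ at radius $\ell$ causes a negligible error. Splitting the truncated function into unit cubes gives pieces whose norms add up to at most $CK^3$. Hence two bilinears $b$ whose points are at least $d+2\ell$ apart have covariance $\preceq\Theta_L(d)$, up to a negligible term.

Write $b=\bar b+\delta b$ with $\bar b=\langle b\rangle$. Let $\bar X$ and $\bar{\mathcal X}$ be the numbers obtained by replacing each $b$ by $\bar b$. For the product in (16) we use

$$bb'-\bar b\bar b'=b\,\delta b'+\bar b'\,\delta b.$$

In the first term, integrate over $r$ at fixed $x$ and $u$. In the second, integrate over $r$ at fixed $x+r$ and $u$. Each inner integral $Y$ is an integral of translates of one centered bilinear, with a coefficient of modulus at most $w$.

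In $\langle Y^\dagger Y\rangle$, the pairs with $|r-r'|\le d+4\ell$ have weighted measure $\preceq L^{6-q}d^q$. The covariance bound applies to all other pairs. Therefore $\langle Y^\dagger Y\rangle\preceq L^6\Delta$.

The norm $\|Y\|_\rho=\langle Y^\dagger Y\rangle^{1/2}$ satisfies $\|bY\|_\rho\le\|b\|\,\|Y\|_\rho$, and the remaining integrals have volume $\preceq L^3$. So $\langle(\mathcal X-\bar{\mathcal X})^2\rangle\preceq L^{12}\Delta$. Together with (17), this gives

$$\mathbb E(B-\eta^2\bar{\mathcal X})^2\preceq L^{12}\Delta. \tag{18}$$

*Step 2: the sum rule.* The Gibbs state is SU($N$) invariant, so $\bar b_{\sigma\sigma'}(x,y)=\delta_{\sigma\sigma'}\gamma_S(x,y)$ for a Hermitian kernel $\gamma_S$. Integrate $\bar X$ over all $r\in\mathbb R^3$, using $x'=x+r$ as the variable. The integrals over $x$ and $x'$ factorize:

$$\int\bar X\,d^3r=N\int_{|u|<\ell}du\,\Big|\int_\Lambda dx\,e^{iu\cdot x/t}\gamma_S(x,x+u)\Big|^2=\frac IN+\text{negligible}.$$

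The last equality is (14) with $n=1$, where the spin sum gives $G$ one factor of $N$.

For the camera, $\bar X$ is axially symmetric. So $\int w\bar X\,d^2r=\int\bar X\,d^3r$ on every centered shell. Also $\bar X$ vanishes for $|r|>R_1$, and the ball $|r|<R_0$ contributes $\preceq L^3R_0^3=L^{9/2}$. Thus $\bar{\mathcal X}-I/N\preceq L^{9/2}$, and (18) gives

$$\mathbb E(B-\eta^2I/N)^2\preceq L^{12}\Delta. \tag{19}$$

*Step 3: concentration of $A$.* By (15), the region $8\ell\le|r|<R_0$ contributes $\preceq L^{9/2}$ to $A$ in root mean square.

For $|r|<8\ell$, the representation (14) and the covariance bound give

$$\mathbb E|\tilde n(r)-\eta G(r)|^2=\eta\bar M+\eta^2\big[G(r,-r)-|G(r)|^2\big]\preceq L^3d^3+L^6\Theta_L(d)\preceq L^6\Delta.$$

We have $|\tilde n|\le M$, and Lemma 1(a) makes the contribution of $M>CL^3$ negligible. Hence $\mathbb E\big(P(r)-\eta^2|G(r)|^2\big)^2\preceq L^{12}\Delta$.

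The function $G(r)$ is negligible for $|r|\ge\ell$ by Lemma 2. For the camera it is also axially symmetric. Integrating over $r$ gives

$$\mathbb E(A-\eta^2I)^2\preceq L^{12}\Delta. \tag{20}$$

*Step 4: size of the signal.* For $t\ge L$ we have $k^2\le Ch$. Lemma 1 then gives $|G(u)-\bar M|\le|u|\langle\sum_j|k_j|\rangle\le CL^3|u|$ and $\bar M\ge cL^3$. Hence $I\ge c'L^6$.

If $A$ and $NB$ both lie within $\xi\eta^2I/4N$ of $\eta^2I$, then $|A/B-N|<\xi$. Chebyshev's inequality with (19) and (20) proves (5). ∎

**Proof of Theorem 2.** Let $\gamma^{(2)}$ be the two-body density matrix, with trace $\langle M(M-1)\rangle$. Let $\mathcal C=\gamma^{(2)}-(\gamma\otimes\gamma)(1-\text{swap})$ be its connected part. Then, exactly,

$$\operatorname{Var}M_\Omega=\operatorname{tr}\chi\gamma-\operatorname{tr}\chi\gamma\chi\gamma+\operatorname{tr}(\chi\otimes\chi)\mathcal C.$$

Inserting the cutoff replaces $\mathcal C$ by $\mathcal C_S=S^{\otimes2}\mathcal CS^{\otimes2}$ at negligible cost. The operator $\mathcal C_S$ defines a finite signed measure on pairs of recorded coordinates. The Fourier transform of this measure is $\operatorname{tr}(U_r\otimes U_{r'})\mathcal C_S$, which is the integral (14) of the connected four-point function.

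We bound the $L^1$ norm of this transform in $(r,r')$. Points outside $\Lambda$ again contribute negligibly. Suppose the four points split into two groups at distance at least $3\ell$.

- If the groups are odd, every term of the connected function is negligible by Lemma 2.
- If they are even, the connected function consists of a covariance of two bilinears and of products of two-point functions across the gap. The covariance is negligible by normality, and the products by Lemma 2.

In the remaining configurations all four points lie within $9\ell$ of each other. The $L^1$ norm is therefore $\preceq L^3$. By Fourier inversion the measure has a density $\preceq L^3$, so its value on $\Omega\times\Omega$ is $\preceq L^3|\Omega|^2$. ∎

**Proof of the Proposition.** For $v=0$, insert the cutoff in $\gamma$ and apply Lemma 2, with Lemma 1(b) for points beyond $L^2$. Wick's theorem then gives normality.

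Under (7) we follow Refs. [11,12]. The Feynman–Kac formula writes $Z$ as the partition function of Brownian loops $\lambda$ of durations $n(\lambda)\beta$. With $z=e^{\beta\mu}$, their signed measure $\nu$ satisfies

$$d|\nu|\le N\sum_n\frac{z^n}{n}\,dx\,dW^{n\beta}_{xx}.$$

Two paths interact through a factor $1+\mathsf f\in[0,1]$, and $|\mathsf f|$ is at most their time-integrated interaction.

Choose $b_0$ strictly between $\beta$ times the two sides of (7), so that $ze^{b_0}<1$. For $c\le1$, a Brownian bridge of duration $n\beta$ satisfies $\mathbb Ee^{c\,{\rm diam}}\le e^{Ccn}$. So for small $c$, integrating first over the base point of $\lambda$ gives

$$\int d|\nu|(\lambda)\,|\mathsf f(\alpha,\lambda)|\,e^{b_0n(\lambda)+c(1+{\rm diam}\,\lambda)}\le b_0\,n(\alpha)$$

for every open or closed path $\alpha$. The trap makes the same integral finite when the factor $\mathsf f$ is omitted.

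These are the hypotheses of Theorem 1 of Ref. [12] for the measure $e^{c(1+{\rm diam})}\nu$, and hence also for $\nu$. That theorem expresses $\ln Z$ as an absolutely convergent sum over clusters. It also bounds the absolute weight of the clusters rooted at a given $\lambda$ by $e^{b_0n(\lambda)}$. With the cluster coefficients $\phi$, it follows that

$$\sum_j\int d|\nu|^{j}\,|\phi(\lambda_1,\dots,\lambda_j)|\;e^{c\sum_i(1+{\rm diam}\,\lambda_i)}\sum_i|\mathsf f(\alpha,\lambda_i)|\le b_0\,n(\alpha). \tag{21}$$

Let $Z_\alpha$ and $Z_{\alpha\alpha'}$ be the loop partition functions in the presence of open paths, divided by $Z$. The kernel of $\gamma$ is an integral of $Z_\alpha$ over one open path, with weight at most $z^n\,dW^{n\beta}$. The kernel of $\mathcal C$ is the corresponding integral over two paths of

$$(1+\mathsf f(\alpha,\alpha'))Z_{\alpha\alpha'}-Z_\alpha Z_{\alpha'}. \tag{22}$$

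By (21), $|\ln Z_\alpha|\le b_0n$ and $|\ln Z_{\alpha\alpha'}|\le b_0(n+n')$. Only clusters that interact with both paths contribute to $\ln(Z_{\alpha\alpha'}/Z_\alpha Z_{\alpha'})$. Such clusters have $\sum_i(1+{\rm diam}\,\lambda_i)\ge c'\,{\rm dist}(\alpha,\alpha')$. So (22) is bounded by $Cn\,e^{b_0(n+n')}e^{-c''{\rm dist}(\alpha,\alpha')}$.

The diameter of the four endpoints is at most ${\rm dist}(\alpha,\alpha')+{\rm diam}\,\alpha+{\rm diam}\,\alpha'$. Since $ze^{b_0}<1$, the path integrals converge even with a small exponential weight in these diameters. Hence the kernels of $\gamma$ and $\mathcal C$ decay exponentially in the diameter of their arguments, uniformly in $L$. This implies normality. ∎
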